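\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQp}{\overline{\QQ}_p}
\newcommand{\ZZp}{\overline{\ZZ}_p}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Mg}{\mathrm{Char}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Arithmetic subspaces in rank one]{An elementary proof of the
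Esnault--Kerz theorem on arithmetic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esnault and Kerz that the
$p$-adically integral components of a Galois stable closed subset of a rank
one character variety are torsion translates of motivic subtori. It uses
neither rigid geometry, nor Bogomolov's homotheties, nor Faltings' theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime number $p$ and a finitely generated field $F\subset\CC$, with
algebraic closure $\overline F\subset\CC$ and Galois group
$G=\Gal(\overline F/F)$. Consider a geometrically connected separated
$F$-scheme $X$ of finite type, and put $\Pi=H_1(X(\CC),\ZZ)$. Rank one
$\QQp$-local systems on $X(\CC)$ are parametrized by the \emph{character
variety}
\[
\Mg^\Pi=\Spec(\QQp[\Pi]),\qquad \Mg^\Pi(\QQp)=\Hom(\Pi,\QQp^\times).
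\]
Its subtori are the groups $\Mg^{\Pi/U}$ with $\Pi/U$ torsion free. Such a
subtorus is \emph{motivic} if $(\Pi/U)_\QQ$ is a quotient of $\Pi_\QQ$ as a
mixed Hodge structure, that is, if $U_\QQ$ is a mixed Hodge substructure.

We call a character \emph{integral} if it has values in $\ZZp^\times$. The
integral characters are those which extend continuously to the profinite
completion $\pi$ of $\Pi$. This is the abelianized \'etale fundamental group
of $X_{\overline F}$, so $G$ acts on the integral characters. For a closed
subset $S\subset\Mg^\Pi$ we write $S^\circ$ for its set of integral points,
which is denoted $\varphi^{-1}(S)$ in \cite{EK20}.

Simpson \cite{Sim93} discovered that, for $X$ smooth and projective, the
closed subsets of the complex character variety which are also algebraic on
the de Rham side are unions of translates of motivic subtori. The purpose of
this note is to give a simple proof of the arithmetic counterpart found by
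Esnault and Kerz.

\begin{theorem}[{\cite[Thm.~1.2]{EK20}}]\label{thm:main}
Suppose that $\Pi_\QQ$ has no weights other than $-2$ and $-1$. Let
$S\subset\Mg^\Pi$ be Zariski closed, with $S^\circ$ stable under an open
subgroup of $G$, and let $S'$ be an irreducible component of $S$ containing
an integral point. Then
\begin{itemize}
\item[1)] $S'=\eta\cdot T$ for a torsion character $\eta$ and a subtorus $T$;
\item[2)] $T$ is motivic.
\end{itemize}
\end{theorem}

The proof of 1) in \cite{EK20} starts from a weighted homothety in the image
of $G$, provided by theorems of Bogomolov \cite{Bog80} and Litt \cite{Lit18}
which rest on Hodge--Tate theory. By means of Tate algebras it shows first
that torsion points are dense in $S'$, and then that $S'$ is linear near a
well chosen one. A second argument \cite[Sec.~10]{EK20} uses a Frobenius
element and the Mordell--Lang conjecture for tori; it needs $S$ to be defined
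over a number field and stable at infinitely many places. The later linearity
theorems for formal tori, \cite{EK21} in the pure case and \cite{Li26} in the
mixed case, use the weights and the semi-simplicity of Frobenius, affinoid
algebras, and de Jong's formal linearity theorem or an extension of it.
Part 2) is deduced in \cite{EK20} from Faltings' semi-simplicity and isogeny
theorems over finitely generated fields, and from Jannsen's extension of the
latter to semi-abelian varieties.

None of these results is needed below. From geometry we take the same
standard facts as \cite{EK20}: Deligne's mixed Hodge structure on $H^1$ and
the Albanese map. From arithmetic we take only that a variety over a finite
field has finitely many rational points, and the basic properties of Weil
heights.

\smallskip

Here is an outline of the method. For 1) we differentiate the Galois action.
If $N$ is the logarithm of an element of $G$ stabilizing $S^\circ$, then
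$x\mapsto(\log x)\circ N$ is a vector field tangent to $S$. The tangent
spaces of $S$ vary algebraically, whereas logarithms are linearly independent
over algebraic functions. So the coefficient of each logarithm in this vector
field is tangent to $S'$ on its own. The result is one chain of inclusions,
\eqref{eq:key} in Section~\ref{sec:crit}. From it we read off that $S'$ is a
coset, that it is a torsion coset, and that its direction is Galois stable.

For 2) the point is that the Galois stable subspace $U_{\QQ_p}$ is defined
over $\QQ$. It therefore gives a compact real torus $C$ in an Albanese
variety, whose $p$-power torsion is Galois stable. In Section~\ref{sec:ab} we
estimate one determinant in two ways to see that $C$ carries all the first
homology of its Zariski closure.

\smallskip

Several ingredients are borrowed. The use of logarithmic coordinates and of a
Frobenius element, and the reduction to an Albanese variety
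(Lemma~\ref{lem:alb}), come from \cite{EK20}. Lemma~\ref{lem:ost} is
classical, see \cite{Ost46} and \cite{Ax71}. The determinant of
Section~\ref{sec:ab} is an interpolation determinant in the sense of Laurent
\cite{Lau91}. Determinants built from the iterates of an endomorphism appear
in the work of Baker \cite{Bak06} and Looper \cite{Loo24} on dynamical
Green's functions. For the relation to equidistribution see
Remark~\ref{rmk:equi}.

\section{Some facts on logarithms}\label{sec:log}

In this section and the next, $\Pi$ is any finitely generated abelian group
and $\pi$ is its profinite completion. We put
\[
K=\QQp,\qquad V=\Pi\otimes\QQ_p,\qquad
\mathfrak t=\Hom(\Pi,K)=\Hom_{\QQ_p}(V,K).
\]
Translation identifies $\mathfrak t$ with the tangent space of $\Mg^\Pi$ at
any $K$-point $x$. The differential of $f=\sum a_\gamma[\gamma]\in K[\Pi]$ is
then
\[
d_xf(\lambda)=\sum_\gamma a_\gamma\,x(\gamma)\,\lambda(\gamma),
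\qquad\lambda\in\mathfrak t .
\]
Closed subsets $S$ carry the reduced structure, so $T_xS\subset\mathfrak t$
is the common kernel of the $d_xf$ with $f$ vanishing on $S$.

The $p$-adic logarithm $\ZZp^\times\to K$ is a homomorphism whose kernel is
the group of roots of unity. Composing an integral character $x$ with it
gives an element $\log x\in\mathfrak t$. By continuity, the formula
$\log(x(\gamma))=(\log x)(\gamma)$ holds for all $\gamma\in\pi$, where on the
right $\gamma$ is mapped to $V$.

A continuous automorphism $\sigma$ of $\pi$ acts on $V$ and has a logarithm
as well. Choose $e\ge1$ such that $\sigma^e$ is trivial on $\pi/p^2\pi$. The
usual series defines $N_\sigma=\frac1e\log(\sigma^e)\in\End(V)$, and
\begin{equation}\label{eq:N}
\sigma^n=\exp(nN_\sigma)\quad\text{on $V$, for all multiples $n$ of $e$.}
\end{equation}
In particular, $N_\sigma$ is invertible if no eigenvalue of $\sigma$ on $V$
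is a root of unity.

\begin{lemma}\label{lem:tangent}
Let $S\subset\Mg^\Pi$ be closed, with $S^\circ$ stable under
$x\mapsto x\circ\sigma$. Then $(\log x)\circ N_\sigma\in T_xS$ for all
$x\in S^\circ$.
\end{lemma}

\begin{proof}
Let $f=\sum a_\gamma[\gamma]$ vanish on $S$. For every $n\geq 1$ we have
\[
0=\frac{f(x\circ\sigma^n)-f(x)}{n}
 =\sum_\gamma a_\gamma\,x(\gamma)\,\frac{x(\sigma^n\gamma-\gamma)-1}{n}.
\]
Take $n=m!$ and let $m\to\infty$. Then $\sigma^n\gamma-\gamma\to0$ in $\pi$.
So $x(\sigma^n\gamma-\gamma)$ tends to $1$, and for large $m$ it equals
$\exp\big((\log x)(\sigma^n\gamma-\gamma)\big)$. By \eqref{eq:N} the last
fraction therefore tends to $(\log x)(N_\sigma\gamma)$, and in the limit we
get $d_xf((\log x)\circ N_\sigma)=0$.
\end{proof}

\begin{lemma}[Ostrowski]\label{lem:ost}
Let $Y$ be a smooth connected curve over $K$ and let $t$ be a local parameter
at $y_0\in Y(K)$. Let $u_1,\dots,u_d\in\sO(Y)^\times$ satisfy $u_i(y_0)=1$,
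and assume that $\prod u_i^{m_i}$ is non-constant for all
$(m_i)\in\ZZ^d\smallsetminus\{0\}$. Then the series
$1,\log u_1,\dots,\log u_d\in K[[t]]$ are linearly independent over
$K(Y)\subset K((t))$.
\end{lemma}

\begin{proof}
Otherwise choose a non-trivial relation $g_0+\sum_{i\ge1}g_i\log u_i=0$ in
which the number of non-zero functions among $g_1,\dots,g_d$ is minimal. We
may assume that one of them is $1$. Applying $d/dt$, which preserves $K(Y)$,
gives the relation
\[
\Big(g_0'+\sum_{i\ge1} g_i\,u_i'/u_i\Big)+\sum_{i\ge1} g_i'\log u_i=0 .
\]
It is shorter, hence trivial. So $g_1,\dots,g_d\in K$ and
$dg_0+\sum g_i\,du_i/u_i=0$. Taking residues on the smooth compactification
of $Y$ yields $\sum g_i\divi(u_i)=0$. But by assumption the divisors
$\divi(u_i)$ are linearly independent over $\ZZ$, hence over $K$.
\end{proof}

\section{Criterion for a component to be a torsion coset}\label{sec:crit}

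Let $S\subset\Mg^\Pi$ be closed and let $S'$ be an irreducible component of
$S$ containing an integral point $\chi$. Put
\[
U=\{\gamma\in\Pi\mid\text{the function $[\gamma]$ is constant on $S'$}\}.
\]
A function on the irreducible variety $S'$ is constant as soon as one of its
positive powers is, so $\Pi/U$ is torsion free. Thus $T=\Mg^{\Pi/U}$ is a
subtorus, and $S'\subset\chi\cdot T$.

\begin{proposition}\label{prop:crit}
Let $\sigma$ be a continuous automorphism of $\pi$ which stabilizes
$S^\circ$.
\begin{itemize}
\item[1)] The subspace $U_{\QQ_p}\subset V$ is stable under $N_\sigma$.
\item[2)] If $N_\sigma$ is invertible, then $S'=\eta\cdot T$ for a torsion
character $\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
As $K$ is uncountable, $S'(K)$ is not covered by countably many proper closed
subsets. So there is a smooth point $\chi_1$ of $S$, lying on $S'$, with
\begin{equation}\label{eq:general}
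\chi_1(\gamma)\ne\chi(\gamma)\quad\text{for all }\gamma\in\Pi\smallsetminus U.
\end{equation}
Two distinct points of an irreducible variety lie on an irreducible curve
\cite[\S6, Lemma]{Mum70}. Normalizing, we get a smooth connected curve $Y$, a
morphism $j\colon Y\to S'$ and points $y_0,y_1$ with $j(y_0)=\chi$ and
$j(y_1)=\chi_1$. (If $S'$ is a point, take $j$ constant.)

Let $\gamma_1,\dots,\gamma_d\in\Pi$ lift a basis of $\Pi/U$, let
$\lambda_1,\dots,\lambda_d$ be the dual basis of $\Lie T=\Hom(\Pi/U,K)$, and
put $\lambda_0=\log\chi$. By \eqref{eq:general} the units
$u_i=j^*[\gamma_i]/\chi(\gamma_i)$ satisfy the assumptions of
Lemma~\ref{lem:ost}. If $y$ is $p$-adically close to $y_0$, then $j(y)$ is
integral, and since $j(y)\chi^{-1}$ is trivial on $U$,
\[
\log j(y)=\lambda_0+\sum_{i=1}^d\log u_i(y)\cdot\lambda_i .
\]
Let $f\in K[\Pi]$ vanish on $S$, and define regular functions $g_0,\dots,g_d$
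on $Y$ by $g_i(y)=d_{j(y)}f(\lambda_i\circ N_\sigma)$.
Lemma~\ref{lem:tangent} says that
\[
g_0+\sum_{i=1}^d g_i\log u_i=0
\]
near $y_0$. All the data are defined over a finite extension $E$ of $\QQ_p$.
A local parameter $t$ identifies a small neighbourhood of $y_0$ in $Y(E)$
with a disc, on which the $g_i$ and $\log u_i$ are the sums of their Taylor
series. Hence the identity holds in $K[[t]]$, and by Lemma~\ref{lem:ost} all
the $g_i$ are zero. Evaluating at $y_1$ and letting $f$ vary, we find
$\lambda_i\circ N_\sigma\in T_{\chi_1}S=T_{\chi_1}S'$ for $0\le i\le d$.
Together with $S'\subset\chi\cdot T$ this gives
\begin{equation}\label{eq:key}
\big(\Lie T+K\log\chi\big)\circ N_\sigma\ \subset\ T_{\chi_1}S'\
\subset\ \Lie T .
\end{equation}

Part 1) follows, because $U_{\QQ_p}$ is the annihilator of $\Lie T$ in $V$.
If $N_\sigma$ is invertible, comparing dimensions in \eqref{eq:key} shows
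that $\dim S'=\dim T$ and that $\log\chi\in\Lie T$. The first fact gives
$S'=\chi\cdot T$. The second says that $\chi|_U$ has finite order. As $U$ is
a direct summand of $\Pi$, we can extend $\chi|_U$ to a torsion character
$\eta$ of $\Pi$, and then $\chi\cdot T=\eta\cdot T$.
\end{proof}

\section{The Galois action on first homology}\label{sec:galois}

Let $M$ be a semi-abelian variety over the finitely generated field
$F\subset\CC$. We identify $\Lambda=H_1(M(\CC),\ZZ)$ with the kernel of
$\exp\colon\Lie M_\CC\to M(\CC)$, a discrete subgroup. Then $\Lambda_{\ZZ_p}$
is the Tate module of $M$, and
\[
M(\overline F)[p^\infty]=\Lambda_{\QQ_p}/\Lambda_{\ZZ_p}
\]
as $G$-modules. By spreading out, $M$ has a \emph{model} $\sM\to Z$. By this
we mean that $Z$ is a smooth connected affine $\ZZ[1/p]$-scheme with function
field $F$, and that $\sM$ is an extension of an abelian scheme by a torus
with generic fibre $M$. The schemes $\sM[p^n]$ are finite \'etale over $Z$.

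\begin{lemma}\label{lem:frob}
Some $\sigma\in G$ has no root of unity among its eigenvalues on
$\Lambda_{\QQ_p}$.
\end{lemma}

\begin{proof}
Take a closed point of $Z$, with finite residue field $\kappa$. As $Z$ is
normal, $G\to\pi_1(Z)$ is surjective. So some $\sigma\in G$ acts on
$M(\overline F)[p^\infty]\simeq\sM(\overline\kappa)[p^\infty]$ as the
Frobenius of $\kappa$. For $m\ge1$ the fixed points of $\sigma^m$ are
rational over the extension of $\kappa$ of degree $m$, so they are finite in
number. Hence $\sigma^m$ fixes no non-zero vector of $\Lambda_{\QQ_p}$.
\end{proof}

We return to the situation of Theorem~\ref{thm:main}. We are free to replace
$F$ by a finitely generated extension inside $\CC$, since this preserves the
hypothesis and does not change the conclusion. So we assume from now on that
$G$ stabilizes $S^\circ$ and acts trivially on $\pi/p^2\pi$.

\begin{lemma}\label{lem:alb}
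After such an extension of $F$, there are a semi-abelian variety $M$ over $F$
and a surjection of mixed Hodge structures $\rho\colon\Lambda_\QQ\to\Pi_\QQ$
such that $\rho_{\QQ_p}$ is $G$-equivariant.
\end{lemma}

\begin{proof}
Choose a proper hypercovering $X_\bullet\to X_\CC$ with all $X_n$ smooth and
quasi-projective. The spectral sequence
$H^b(X_a(\CC),\QQ)\Rightarrow H^{a+b}(X(\CC),\QQ)$ is one of mixed Hodge
structures \cite[8.3.5]{Del74}. So the kernel of
$H^1(X(\CC),\QQ)\to H^1(X_0(\CC),\QQ)$ is a subquotient of
$H^0(X_1(\CC),\QQ)$ and has weight $0$. By the hypothesis on weights it
vanishes. Dually, $H_1(X_0(\CC),\QQ)\to\Pi_\QQ$ is surjective.

The Albanese map of a smooth connected complex variety is a morphism to a
semi-abelian variety which induces an isomorphism on $H_1(-,\QQ)$, see
\cite{Ser59}, \cite{Iit76}. Let $M$ be the product of the Albanese varieties
of the components of $X_0$, and let $\rho$ be the composite
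$\Lambda_\QQ\simeq H_1(X_0(\CC),\QQ)\to\Pi_\QQ$. Enlarge $F$ so that these
components, their Albanese maps and their maps to $X$ are defined over $F$.
Then $\rho_{\QQ_p}$ is equivariant by the functoriality of \'etale homology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} 1)]
Take $M$ from Lemma~\ref{lem:alb} and $\sigma$ from Lemma~\ref{lem:frob}. No
eigenvalue of $\sigma$ on the quotient $V$ of $\Lambda_{\QQ_p}$ is a root of
unity. So $N_\sigma$ is invertible and Proposition~\ref{prop:crit}~2)
applies.
\end{proof}

\section{On compact subgroups of semi-abelian varieties}\label{sec:ab}

We first recall what we need about heights, see \cite[Ch.~1--2]{BG06}. For a
place $v$ of $\QQ$ let $\CC_v$ be the completed algebraic closure of $\QQ_v$.
On $\CC_v^m$, and on its tensor and exterior powers with their standard
bases, we use the hermitian norm if $v=\infty$ and the maximum norm
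otherwise. Then $\|z\otimes z'\|=\|z\|\,\|z'\|$, and non-zero vectors satisfy
Hadamard's inequality
\[
\vol(z_1,\dots,z_D):=\frac{\|z_1\wedge\dots\wedge z_D\|}
{\|z_1\|\cdots\|z_D\|}\le1 .
\]
The height of a non-zero vector $z$ with coordinates in a number field $E$ is
\[
h(z)=\frac1{[E:\QQ]}\sum_v\ \sum_{\iota\colon E\to\CC_v}\log\|\iota z\|\ \ge0 .
\]
Both $\vol$ and $h$ depend only on the corresponding points of projective
space, the latter by the product formula.

\begin{lemma}\label{lem:height}
Let $M$ be a semi-abelian variety over a number field $F\subset\CC$. After a
finite extension of $F$, there is an immersion $M\subset\PP^n_F$ such that
\begin{itemize}
\item[1)] the torsion points of $M$ have bounded height;
\item[2)] the affine coordinates $f_i=X_i/X_0$, $0\le i\le n$, span $\CC(M)$
as a vector space over $[p]^*\CC(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Once its toric part $\mathbb G_m^t$ is split, $M$ has a standard
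compactification $\overline M$, a $(\PP^1)^t$-bundle over the abelian
quotient, to which $[p]$ extends. Let $L_1$ be the line bundle of the
boundary divisor, and $L_2$ the pull-back of a symmetric ample bundle on the
abelian quotient. Then $[p]^*L_i\simeq L_i^{\otimes p^i}$, and
$L_1\otimes L_2$ is ample, see \cite{Ser79}, \cite{Kuh22}. So a Weil height
$h_i$ for $L_i$ satisfies $|h_i(px)-p^ih_i(x)|\le c$ for a constant $c$. At a
point $x$ where $|h_i|$ attains its maximum on a given finite subgroup of
$M$, this forces $|h_i(x)|\le c$. Hence 1) holds for the immersion given by a
very ample power of $L_1\otimes L_2$.

The extension $\CC(M)/[p]^*\CC(M)$ is finite and generated by the $f_i$, so
it is spanned by the monomials of bounded degree in the $f_i$. Composing with
a Veronese embedding achieves 2) and preserves 1).
\end{proof}

\begin{proposition}\label{prop:det}
Let $M$ be a semi-abelian variety over a number field $F\subset\CC$, and let
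$b$ be the rank of $H_1(M(\CC),\ZZ)$. Let $C\subset M(\CC)$ be a real Lie
subgroup isomorphic to $(\RR/\ZZ)^r$. If $\Gamma=C[p^\infty]$ is $G$-stable
and Zariski dense in $M$, then $r\ge b$.
\end{proposition}

\begin{proof}
Suppose that $r<b$. Enlarge $F$ and embed $M$ in $\PP^n$ as in
Lemma~\ref{lem:height}. For a large integer $k$ put $D=p^{bk}$ and consider
the Segre product
\[
\psi\colon M\to\PP^{(n+1)^k-1},\qquad
\psi(x)=x\otimes[p]x\otimes\dots\otimes[p^{k-1}]x .
\]
The constants $c_1,c_2,\delta>0$ below do not depend on $k$.

\smallskip
\emph{Step 1: $D$ independent points.}
By Lemma~\ref{lem:height}~2), the functions $f_i\circ[p^j]$ span
$[p^j]^*\CC(M)$ over $[p^{j+1}]^*\CC(M)$. So the affine coordinates
$\prod_{j<k}(f_{i_j}\circ[p^j])$ of $\psi$ span $\CC(M)$ over
$[p^k]^*\CC(M)$. This extension has degree $\deg[p^k]=D$, so at least $D$ of
these coordinates are linearly independent over $\CC$. As $\Gamma$ is Zariski
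dense, there are $x_1,\dots,x_D\in\Gamma$ such that the points $\psi(x_i)$
are linearly independent.

\smallskip
\emph{Step 2: lower bound.}
Represent $\psi(x_i)$ by a vector $z_i$ with coordinates in a finite Galois
extension $E\subset\CC$ of $F$. If $c_1$ bounds the heights of the torsion
points of $M$, then $h(z_i)\le c_1k$. Therefore
\[
\frac1{[E:\QQ]}\sum_{v,\iota}\log\vol(\iota z_1,\dots,\iota z_D)
=h(z_1\wedge\dots\wedge z_D)-\sum_ih(z_i)\ \ge\ -c_1kD .
\]
Every term on the left is $\le0$. So among the $[E:F]$ terms with $v=\infty$
and $\iota\in\Gal(E/F)$, one has $\log\vol\ge-[F:\QQ]c_1kD$. Replace the
$x_i$ by their conjugates under this $\iota$. \emph{They still lie in $C$},
because $\Gamma$ is $G$-stable. For the hermitian norm we now have
\begin{equation}\label{eq:lower}
\log\vol(\psi(x_1),\dots,\psi(x_D))\ge-[F:\QQ]\,c_1\,kD .
\end{equation}

\smallskip
\emph{Step 3: upper bound.}
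Fix a norm on the complex vector space $\Lie M_\CC\simeq\CC^g$. For $a\in C$
choose a unit vector $\hat a\in\CC^{n+1}$ representing $a$. For small
$u\in\Lie M_\CC$, let $\theta_a(u)\in\CC^{n+1}$ be the representative of
$a+\exp u$ with $\langle\theta_a(u),\hat a\rangle=1$. As $C$ is compact,
there is a $\delta$ such that every $\theta_a$ is holomorphic on the ball
$\|u\|\le\delta$ and satisfies $1\le\|\theta_a\|\le2$ there. Then on the ball
$\|u\|\le\delta p^{1-k}$ the map
\[
\Theta_a(u)=\theta_a(u)\otimes\theta_{pa}(pu)\otimes\dots\otimes
\theta_{p^{k-1}a}(p^{k-1}u)
\]
is holomorphic, represents $\psi(a+\exp u)$, and satisfies
$1\le\|\Theta_a\|\le2^k$.

Subdividing $C\simeq(\RR/\ZZ)^r$ into small cubes, we find a set $A\subset C$
of at most $c_2p^{rk}$ points such that each $x_i$ can be written as
$a_i+\exp u_i$ with $a_i\in A$ and $\|u_i\|\le\delta p^{-k}$. The function
\[
\Delta(w)=\Theta_{a_1}(wu_1)\wedge\dots\wedge\Theta_{a_D}(wu_D)
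\]
is holomorphic on the disc $|w|\le p$ in $\CC$, and
\[
\|\Delta(w)\|\le2^{kD},\qquad
\vol(\psi(x_1),\dots,\psi(x_D))\le\|\Delta(1)\| .
\]
Let $L$ be the vector space spanned by the Taylor coefficients at $0$, of
total degree $<k^2$, of all the $\Theta_a$ with $a\in A$. Since $r<b$, for
large $k$ we have
\[
\dim L\le c_2\,p^{rk}\,k^{2g}\le D/2 .
\]
Each factor of $\Delta$ is the sum of an $L$-valued polynomial and a function
divisible by $w^{k^2}$. When we expand the product, the terms with more than
$D/2$ factors in $L$ are zero. So $\Delta$ vanishes at $0$ to order at least
$k^2D/2$, and the Schwarz lemma gives
\[
\log\|\Delta(1)\|\le kD\log2-\tfrac12k^2D\log p .
\]
For large $k$ this contradicts \eqref{eq:lower}.
\end{proof}

\begin{proposition}\label{prop:hodge}
Let $M$ be a semi-abelian variety over a finitely generated field
$F\subset\CC$, and let $W\subset\Lambda_\QQ$ be a $\QQ$-subspace such that
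$W_{\QQ_p}$ is $G$-stable. Then $W$ is a mixed Hodge substructure.
\end{proposition}

\begin{proof}
The subgroup $C=W_\RR/(W\cap\Lambda)$ of $M(\CC)$ is a compact real torus of
dimension $\dim W$. The group $\Gamma=C[p^\infty]$ is the image of
$W_{\QQ_p}$ in $\Lambda_{\QQ_p}/\Lambda_{\ZZ_p}$, so it is $G$-stable. This
is all we shall use.

\smallskip
\emph{Case 1: $F$ is a number field.}
The Zariski closure $M'$ of $\Gamma$ is an algebraic subgroup defined over
$F$. Since $\Gamma$ is dense in $C$, it is also the Zariski closure of $C$.
So $M'$ is connected, hence semi-abelian, and
$W\subset H_1(M'(\CC),\QQ)\subset\Lambda_\QQ$. By Proposition~\ref{prop:det}
applied to $M'$, the first inclusion is an equality.

\smallskip
\emph{Case 2: $F$ is arbitrary.}
Let $\sM\to Z$ be a model. The inclusion $F\subset\CC$ defines a point $s_0$
of the complex manifold $Z(\CC)$. Over a small ball $\Omega$ around $s_0$ we
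identify the local system of the groups $H_1(\sM_s(\CC),\ZZ)$ with $\Lambda$.
Then $W$ defines a real torus $C_s\subset\sM_s(\CC)$ for each $s\in\Omega$,
and the covering $\sM[p^n](\CC)\to Z(\CC)$ restricts to
$\Omega\times(p^{-n}\Lambda/\Lambda)$.

Being $G$-stable, $C[p^n]$ is an open and closed subscheme of $M[p^n]$. As
$\sM[p^n]$ is normal, it extends to an open and closed subscheme of
$\sM[p^n]$. Since $\Omega$ is connected, the fibre of this subscheme at
$s\in\Omega$ is $C_s[p^n]$. Thus for $s\in\Omega\cap Z(\overline\QQ)$ the
group $C_s[p^\infty]$ is stable under the Galois group of the number field
$\QQ(s)$. By Case~1, $W$ is a mixed Hodge substructure at all such $s$. These
points are dense in $\Omega$, as one sees in \'etale coordinates.

It remains to observe that being a substructure is a closed condition on $s$.
The mixed Hodge structure at $s$ is given by the decomposition
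\[
\Lambda_\CC=H^{0,-1}_s\oplus\overline{H^{0,-1}_s}\oplus H^{-1,-1},
\]
where $H^{0,-1}_s$ is the kernel of the surjection $\Lambda_\CC\to\Lie\sM_s$
and $H^{-1,-1}$ is the first homology of the toric part
\cite[10.1.3]{Del74}. The subspace $W$ is a substructure if and only if
$W_\CC$ is stable under the three projectors, and these depend continuously
on $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} 2)]
We have $T=\Mg^{\Pi/U}$ with $U$ as in Section~\ref{sec:crit}. Since $G$ acts
trivially on $\pi/p^2\pi$, every $\sigma\in G$ acts on $V$ as
$\exp(N_\sigma)$. So $U_{\QQ_p}$ is $G$-stable by
Proposition~\ref{prop:crit}~1). With $\rho$ as in Lemma~\ref{lem:alb},
Proposition~\ref{prop:hodge} shows that $W=\rho^{-1}(U_\QQ)$ is a mixed Hodge
substructure of $\Lambda_\QQ$. Hence $U_\QQ=\rho(W)$ is a mixed Hodge
substructure of $\Pi_\QQ$.
\end{proof}

\section{Some remarks}\label{sec:rmks}

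\begin{remark}
Proposition~\ref{prop:crit}~2) requires no semi-simplicity and no condition
on the absolute values of the eigenvalues of $\sigma$. Its hypothesis cannot
be weakened. If $\lambda\circ N_\sigma=0$ for a small non-zero
$\lambda\in\mathfrak t$, then by \eqref{eq:N} the $\sigma$-orbit of
$\exp\lambda$ is a finite set of non-torsion characters. On the other hand,
the proof uses that $S$ is algebraic. It does not apply to the more general
closed subsets of formal tori studied in \cite{EK21} and \cite{Li26}.
\end{remark}

\begin{remark}\label{rmk:equi}
Proposition~\ref{prop:det} also follows from the much deeper equidistribution
theorem for small points, proved in \cite{SUZ97} for abelian varieties and in
\cite{Kuh22} for semi-abelian varieties. Equidistribution is also the basis
of a recent proof of Faltings' isogeny theorem by Xie and Yang \cite{XY26}.
Our argument does not reprove that theorem. It treats only those Galois
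stable subspaces of $\Lambda_{\QQ_p}$ which are defined over $\QQ$, and these
are the only ones that occur in Theorem~\ref{thm:main}.
\end{remark}

\end{document}
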